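\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fix}{\operatorname{fix}}
\begin{document}

\title{Energy diffusion in strongly driven quantum chaotic systems:
Golden rule beyond the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spreading of energy in a classically chaotic quantum system is
considered for a harmonic field of amplitude $F$ so strong that the
transition rate of the Fermi golden rule (FGR) is comparable to the driving
frequency or much larger. Elyutin and Rubtsov found numerically that the FGR
diffusion coefficient survives in this domain, and ascribed this to a
ballistic component of the energy distribution. Here the diffusion law is
derived from the Schr\"odinger equation for a particle on suitable closed
surfaces of constant negative curvature, whose area is a power of $1/\hbar$.
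The moments of the energy change, up to any prescribed order, are proved to
be Gaussian with the FGR coefficient, and the absorption rate is proved to be
classical. For $F\sim\hbar$ this holds for $1\ll t\le\hbar^{-2+\epsilon}$.
This interval extends far beyond the Ehrenfest time and is nearly the longest
one on which the coefficient can be regarded as constant. The ballistic share
of the dispersion tends to zero, so such a component is not needed for the
FGR. For a wide class of smooth systems, including the Pullen--Edmonds
oscillator, the linear response formula for the dispersion is proved on
logarithmic times for any ratio $F/\hbar$.

\vspace{5mm} PACS numbers 05.45.-a, 05.45.Mt
\end{abstract}
\maketitle

\section{Introduction}

A chaotic system in a periodic field absorbs energy by diffusing along the
energy axis. In quantum theory this process is usually described as a random
walk between stationary states. Whether that description follows from the
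unitary evolution, and for how long, is a basic question of the
quantum-classical correspondence.

We consider a particle of unit mass with the Hamiltonian
$H=H_0-Fx\cos\omega t$, where $H_0$ has a chaotic classical limit and the
active variable $x$ is a function of position. Classical linear response
theory gives $\langle\Delta E^2\rangle=2Dt$ with
\begin{equation}\label{D}
D(E)=\frac{F^2}{2}\int_0^\infty\overline{\dot x(0)\dot x(s)}\,\cos\omega s\,ds
=\frac{\pi}{2}\,\omega^2F^2S_x(E,\omega).
\end{equation}
The bar denotes the microcanonical average for the unperturbed motion, and
$S_x$ is the power spectrum of $x$. The corresponding absorption rate is
$Q=\rho^{-1}d(\rho D)/dE$, where $\rho$ is the density of states.

A random walk with steps $\pm\hbar\omega$ and the FGR rate
$\pi F^2S_x/2\hbar^2$ has the same coefficient $D$. However, this rate
reaches $\omega$ at a field $F_b\propto\hbar$. For the strong fields
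$F\gtrsim F_b$ perturbation theory does not justify Eq.~(\ref{D}), and in
models with independent random matrix elements the formula does fail
\cite{CK00,E05}.

For systems with a classical limit, Cohen and Kottos argued that the
correspondence principle restores the linear response, and tested this for
sudden changes and single pulses \cite{C00,KC01,CK02}. Elyutin and Rubtsov
\cite{ER} computed the evolution of the harmonically driven Pullen--Edmonds
oscillator at $\hbar=0.05$ for two frequencies, and found agreement with
Eq.~(\ref{D}) in strong fields. They explained it by ballistic bumps of the
energy distribution, carried by chains of matrix elements with correlated
signs. They proposed that this mechanism is universal and left the proof
open.

Later treatments of rapid driving are classical \cite{HJ21}, or apply the
golden rule in a transformed frame \cite{IP21,M21}. The rigorous form of the
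correspondence principle, the Egorov theorem, stops at the Ehrenfest time
$t\sim\ln(1/\hbar)$ \cite{BR02}. Schubert \cite{S07} showed that on
hyperbolic surfaces undriven waves attached to unstable manifolds can be
followed up to $t\sim\hbar^{-1/2}$. His approximation is a sum of
exponentially many oscillating terms, and it does not directly give
expectation values.

The aim of this paper is to prove the law of energy diffusion in a strong,
strictly harmonic field for times up to almost $\hbar^{-2}$, and to decide
whether this law requires a ballistic component.

\section{The model and the result}

Let $M=\Gamma\backslash\mathbb H$ be a closed connected orientable surface of
curvature $-1$, where $\mathbb H$ is the hyperbolic plane. Let $x$ be any
smooth real function on $M$. The particle moves on an $n$-sheeted cover $M'$
of $M$, with $H_0=-\hbar^2\nabla^2/2$. Thus $M'$ is a finite crystal of $n$
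identical cells, and $x$ is periodic. On a connected cover the classical
motion is mixing and uniformly hyperbolic. Neither the Lyapunov exponent nor
$D(E)$ depends on the cover. For nonconstant $x$ we have $D>0$ except at
isolated frequencies, since $D$ is analytic in $\omega$.

Let $U$ be the evolution operator for the time $t$, and let
$P_{jk}=|\langle k|U|j\rangle|^2$ be the transition probabilities between
real eigenfunctions of $H_0$. We average over the initial states with a
weight $w\in C_c^\infty(0,\infty)$ and define
\begin{equation}\label{mu}
\mu_m[w]=\frac1\rho\sum_{j,k}w(E_j)P_{jk}(E_k-E_j)^m,\qquad
\rho=\frac{{\rm Area}\,M'}{2\pi\hbar^2}.
\end{equation}
Fix $0<\epsilon<1/2$ and put
\[
g=F/\hbar,\qquad \ell=1+\ln g,\qquad \sigma=F\sqrt t,\qquad
\eta=\ell^2\,(t^{-1/2}+\hbar^{\epsilon}).
\]
We work in the domain
\begin{equation}\label{dom}
F\ge\hbar,\qquad 1\le t\le\hbar^{2+4\epsilon}F^{-4},\qquad \eta\le\eta_0 .
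\end{equation}
The normalization of $x$ is arbitrary, so the lower limit of $F$ can be any
fixed multiple of $\hbar$, in particular $F_b$. Let $c_m=(m-1)!!$ for even
$m$ and $c_m=0$ for odd $m$.

\medskip
\noindent{\bf Theorem.} {\it Fix $M$, $x$, $\omega>0$, $\epsilon$, an integer
$m_0$ and a finite set of weights $w$. There are $C,\eta_0>0$ such that for
all small $\hbar$ and every $n\ge\hbar^{-C}$ some connected $n$-sheeted cover
$M'$ has the following property. For all $F,t$ in the domain (\ref{dom}) and
all $m\le m_0$,
\begin{equation}\label{main}
\mu_m[w]=c_m\int w(E)\,[2D(E)t]^{m/2}\,dE+O(\eta\sigma^m).
\end{equation}
If $t$ is a whole number of periods of the field, then also
\begin{equation}\label{abs}
\mu_1[w]=t\int w(E)\,\frac{dD}{dE}\,dE+O(\eta F^2t).
\end{equation}
The constants in the errors do not depend on $\hbar$, $F$, $t$ or $n$.}
\medskip

Equation (\ref{main}) gives the moments of a Gaussian diffusion with the FGR
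coefficient. Equation (\ref{abs}) is the classical formula for $Q$, because
$\rho$ is constant. For any fixed $g$ the relative error vanishes when
$1\ll t\le g^{-4}\hbar^{-2+4\epsilon}$. The exponent $2$ is the natural
limit: at $t\sim F^{-2}$ the spread is of order unity, and the variation of
$D(E)$ matters. The domain also contains fields $F=\hbar^{\alpha}$ with any
$1/2<\alpha<1$, if $\epsilon$ is small. There the FGR rate exceeds $\omega$
by a power of $1/\hbar$.

The theorem excludes a ballistic mechanism in this model. Take $w\ge0$, $a>0$
and an even $m\ge4$. The states with $|\Delta E|\ge aFt$ contribute to the
dispersion at most
\begin{equation}\label{ball}
\mu_m[w]\,(aFt)^{2-m}=O(F^2t\cdot t^{1-m/2}),
\end{equation}
which is a vanishing share of $2Dt$.

We first prove the diffusion law for the infinite crystal $\mathbb H$, and
then transfer it to closed surfaces. Below, $C$ denotes various constants.

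\section{Energy diffusion on the hyperbolic plane}

{\it Reduction to one cell.} Let $Z$ be the unit tangent bundle of $M$ with
the normalized Liouville measure; a bar now denotes the mean over $Z$. Let
$X$ and $N$ generate the geodesic flow and the unstable horocycle flow. They
are skew-adjoint in $L^2(Z)$, and $[X,N]=-N$. We write $a_s=e^{sX}a$, $v=Xx$
and $K=-i\hbar X$. Then $\bar v=0$ and
\begin{equation}\label{comm}
NK=(K-i\hbar)N,\qquad Ne^{sX}=e^se^{sX}N .
\end{equation}

We use the plane waves $e_{p,b}$ of momentum $p>0$ that come from a point $b$
at infinity, as in \cite{H84,Z86,S07}. A function on $Z$ lifts to a function
$\psi(r,b)$, its value on the unit vector at $r\in\mathbb H$ that points away
from $b$. In half-plane coordinates $(\xi,y)$ with $b=\infty$ we have
\[
e_{p,b}=y^{1/2-ip/\hbar},\qquad X=-y\partial_y,\qquad N=y\partial_\xi,\qquad
\nabla^2=y^2(\partial_\xi^2+\partial_y^2).
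\]
Hence on the products $e_{p,b}\psi$ the Hamiltonian acts through the operator
\begin{equation}\label{H}
H_0=E+pK+\tfrac12K^2-\tfrac12\hbar^2N^2,\qquad E=p^2/2+\hbar^2/8,
\end{equation}
in $L^2(Z)$. The plane wave itself corresponds to $\psi=1$. We shall prove
that $\psi=U1$ satisfies
\begin{equation}\label{plane}
\langle\psi,(H_0-E)^m\psi\rangle=c_m(2Dt)^{m/2}+O(\eta\sigma^m),
\qquad m\le m_0,
\end{equation}
uniformly for $p$ in compact subsets of $(0,\infty)$. We shall often use the
following consequences of Eq.~(\ref{dom}):
\[
\hbar\le F\le\sigma,\qquad g\sigma\le\hbar^{2\epsilon},\qquad
t\le\hbar^{-2},\qquad Ft\le\hbar^{-1},\qquad \ell\le1+\ln(1/\hbar).
\]

All operators act on the space $\mathcal S$ of functions whose derivatives
along $X$ and $N$ of all orders lie in $L^2(Z)$. Up to constants,
Eq.~(\ref{H}) is the sum of squares of the generators $X+ip/\hbar$ and $N$ of
a unitary representation of the affine group. By Nelson's estimates
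\cite{N59}, $H_0$ is essentially self-adjoint on $\mathcal S$, and a monomial
of degree $k$ in $p+K$ and $\hbar N$ is bounded by $C_k(1+H_0)^{k/2}$. Thus
$x$ is bounded on the domain of each $H_0^k$, and the Dyson series shows that
$U$ preserves $\mathcal S$.

Moreover, $[H_0^k,x]$ is bounded by $C\hbar(1+H_0)^{k-1/2}$. For a normalized
solution the quantity $Y=\|(1+H_0)^k\psi\|$ therefore obeys
$|\dot Y|\le CFY^{1-1/2k}$. This gives the crude bound
\begin{equation}\label{crude}
\|(1+H_0)^kU^{\pm1}(1+H_0)^{-k}\|\le C_k(1+Ft)^{2k}\le C_k'\hbar^{-2k}.
\end{equation}
By elliptic regularity the same bound holds on every cover, with constants
that do not depend on the cover.

\medskip
{\it Modified dispersion law.} A wave that moves away from $b$ is stretched,
and so smoothed, along the horocycles. Components with reversed momentum are
compressed instead, and we remove them temporarily. Fix an integer
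$J\ge(3m_0+4)/\epsilon$ and a real trigonometric polynomial
$\theta_1(y)=\sum_k\alpha_ke^{iky}$ such that
$|\theta_1(y)-y^2/2|\le C|y|^J$ for real $y$. A Taylor polynomial of
$\frac12\arcsin^2z$, evaluated at $z=\sin y$, has this property. Put
\[
\delta=\hbar^\epsilon,\qquad
\theta(K)=\delta^2\theta_1(K/\delta)
=\delta^2\sum_k\alpha_ke^{(k\hbar/\delta)X},\qquad h(K)=pK+\theta(K).
\]
Let $\varphi(s)$ solve
\begin{equation}\label{mod}
i\hbar\,\partial_s\varphi=
\left[E+h(K)-\tfrac12\hbar^2N^2-Fx\cos\omega s\right]\varphi,
\qquad\varphi(0)=1 .
\end{equation}
This solution stays in $\mathcal S$. Indeed, $pK-\hbar^2N^2/2$ generates the
group $e^{-psX}\exp[i\hbar(1-e^{-2ps})N^2/4p]$. This group, $\theta(K)$ and
$x$ are all bounded in each norm $\sum_{l+2j\le k}\|N^lX^j\varphi\|$, so the
Dyson series converges in these norms. In the rest of this section
$\langle A\rangle=\langle\varphi(s),A\varphi(s)\rangle$.

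Let $B\ge1$ be a constant to be chosen later. Let $t_1\le t$ be the largest
time such that
\begin{equation}\label{boot}
\langle K^{2J}\rangle\le(B\sigma)^{2J}\quad\text{for } 0\le s\le t_1 .
\end{equation}
Until $B$ is chosen we assume $s\le t_1$ and let the constants depend on $B$.

\medskip
{\it Transverse smoothness.} We claim that for $j\le J$ and each fixed $l$
\begin{equation}\label{reg}
\|N^lK^j\varphi\|\le Cg^l\sigma^j .
\end{equation}
For $l=0$ this follows from Eq.~(\ref{boot}) by the H\"older inequality. For
$l\ge1$ we use induction on $j$, and at fixed $j$ on $l$. By
Eq.~(\ref{comm}) the vector $\phi=N^lK^j\varphi$ satisfies $\phi(0)=0$ and
\begin{align*}
\partial_s\phi={}&-\frac i\hbar
\left[E+h(K-il\hbar)-\tfrac12\hbar^2N^2-Fx\cos\omega s\right]\phi\\
&+\frac{i\hbar}2N^{l+2}\left[(K+2i\hbar)^j-K^j\right]\varphi
+ig\cos\omega s\,[N^lK^j,x]\varphi .
\end{align*}
For real $y$ we have ${\rm Im}\,h(y-il\hbar)=-l\hbar[p+O(\delta)]$. Hence the
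first line damps $\|\phi\|$ at a rate of at least $p/2$.

The first source term vanishes for $j=0$. Otherwise its norm is at most
$C\hbar^2g^{l+2}\sigma^{j-1}=CF^2g^l\sigma^{j-1}$. The second source is a sum
of terms $g\hbar^{j-j'}aN^{l'}K^{j'}\varphi$, with bounded functions $a$ and
with $l'\le l$, $j'\le j$, $(l',j')\ne(l,j)$. Since $g\hbar=F\le\sigma$, both
sources are $O(g^l\sigma^j)$. Thus
$\partial_s\|\phi\|\le-p\|\phi\|/2+Cg^l\sigma^j$, and Eq.~(\ref{reg})
follows.

\medskip
{\it Loss of memory.} A state with the property (\ref{reg}) averages out
functions that oscillate rapidly along $N$. To express this we use a weak
norm, in the spirit of the anisotropic norms of hyperbolic dynamics
\cite{BKL02}:
\[
|c|_*=\inf\{\|b_0\|_\infty+g\|b_1\|_\infty:\ c=b_0+Nb_1,\ \
b_0,b_1\in C^\infty(Z)\}.
\]
Integration by parts gives
\begin{equation}\label{form}
|\langle\phi,c\phi'\rangle|\le|c|_*
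\left(\|\phi\|+g^{-1}\|N\phi\|\right)\left(\|\phi'\|+g^{-1}\|N\phi'\|\right).
\end{equation}
We also have $|\bar c|\le|c|_*$ and $|ac|_*\le C\|a\|_{C^1}|c|_*$. By
Eq.~(\ref{comm}), $|c_s|_*\le\max(1,e^{-s})|c|_*$.

Chaos enters through Burger's theorem \cite{B90}: there is $0<\kappa\le1/2$
such that every smooth $a$ with $\bar a=0$ satisfies
$\|L^{-1}\int_0^Le^{\xi N}a\,d\xi\|_\infty\le CL^{-2\kappa}\|a\|_{C^3}$ for
$L\ge1$. Write $a_s=b_0+Nb_1$ with
\[
b_0=\frac1L\int_0^Le^{\xi N}a_s\,d\xi,\qquad
b_1=-\int_0^L\left(1-\frac\xi L\right)e^{\xi N}a_s\,d\xi .
\]
By Eq.~(\ref{comm}), $b_0$ is an average of $a$ over a horocycle of length
$Le^s$. For $e^s\ge g$ we take $L=(ge^s)^{-1/2}$ and obtain
\begin{equation}\label{mix}
|a_s|_*\le C\|a\|_{C^3}\min\{1,g^\kappa e^{-\kappa s}\},
\qquad\bar a=0,\quad s\ge0 .
\end{equation}
With $g=1$ this also shows that the classical correlations decay
exponentially.

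We need a second estimate of the same kind. For fixed smooth $a,b$ with
$\bar a=0$ there is $\kappa'>0$ such that
\begin{equation}\label{mix2}
\left|(ba_s-\overline{ba_s})_{s'}\right|_*
\le C\min\{1,g^\kappa e^{-\kappa'(s+s')}\},\qquad s,s'\ge0 .
\end{equation}
Indeed, the left side is at most $C|a_s|_*$, which suffices when
$s\ge\kappa s'/6$. Equation (\ref{mix}), applied to $ba_s-\overline{ba_s}$,
also bounds it by $Ce^{3s}g^\kappa e^{-\kappa s'}$. This suffices when
$s<\kappa s'/6$.

We say that an operator has {\it size} $z$ if it is a sum of a bounded number
of terms $c\,e^{uX}$, with $|u|\le C\hbar/\delta$ and $|X^rc|_*\le C_rz$ for
all $r$. Define $\mathcal TA=(i/\hbar)[\theta(K),A]$. With
$u_k=k\hbar/\delta$ we have
\begin{equation}\label{T}
\mathcal T(c\,e^{uX})=\delta\sum_{k\ne0}ik\alpha_k\,
\frac{c_{u_k}-c}{u_k}\,e^{(u+u_k)X}.
\end{equation}
If $A$ has size $z$, then $\mathcal TA$, $[K,A]$ and $[x,A]$ have the sizes
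$\delta z$, $\hbar z$ and $\hbar z/\delta$, respectively. The products $vA$
and $Av$ have size $z$. For $j+j'\le2J$,
\begin{equation}\label{size}
|\langle K^jAK^{j'}\rangle|+g^{-2}|\langle[N^2,K^jAK^{j'}]\rangle|
\le Cz\,\sigma^{j+j'} .
\end{equation}
To see this, commute factors $K$ through $A$ until both exponents are at most
$J$. Each commutator replaces a factor $K$ by $\hbar\le\sigma$. Then apply
Eqs.~(\ref{comm}), (\ref{reg}) and (\ref{form}).

\medskip
{\it Correctors.} Equation (\ref{mod}) gives
$d\langle A\rangle/ds=\langle(\mathcal D_0+\mathcal D_1+\mathcal D_2)A\rangle$,
where
\[
\mathcal D_0A=\partial_sA+p[X,A]+\mathcal TA,\qquad
\mathcal D_1A=-ig\cos\omega s\,[x,A],\qquad
\mathcal D_2A=-\frac{i\hbar}2[N^2,A].
\]
All three obey the Leibniz rule, with $\mathcal D_0K=0$ and
$\mathcal D_1K=Fv\cos\omega s$. We cancel this fluctuating force by adding
small terms to $K^m$, as is done for classical random evolutions
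\cite{PSV77}. Put
\[
R_\Omega c=\int_0^{1/\hbar}e^{i\Omega s'}c_{ps'}\,ds',\qquad
R_\Omega(c\,e^{uX})=(R_\Omega c)\,e^{uX}.
\]
Then $R_\Omega$ commutes with $\mathcal T$, and
$(pX+i\Omega)R_\Omega c=-c+e^{i\Omega/\hbar}c_{p/\hbar}$. In every use below
the last term has a size smaller than any power of $\hbar$, by
Eq.~(\ref{mix}) or Eq.~(\ref{mix2}).

The first corrector is
\[
\chi=\frac12\sum_\pm e^{\pm i\omega s}\sum_{k=0}^{J-1}
R_{\pm\omega}^{k+1}\mathcal T^kv .
\]
By Eq.~(\ref{T}), the coefficient functions of $\delta^{-k}\mathcal T^kv$ have
zero mean and are bounded in $C^\infty$. By Eq.~(\ref{mix}), the $k$th term
of $\chi$ therefore has size $\delta^k\ell^{k+1}$. So $\chi$ has size $\ell$,
and it differs from the function $\chi_0={\rm Re}(e^{i\omega s}R_\omega v)$
by an operator of size $\delta\ell^2$. Since $\chi_0$ commutes with $x$, the
operator $\mathcal D_1\chi$ has size $F\ell^2$. Under $\mathcal D_0$ the sum
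over $k$ telescopes. As $(\delta\ell)^J\le C\hbar$, we obtain
\begin{equation}\label{c1}
\mathcal D_0\chi=-v\cos\omega s+(\text{size }\hbar).
\end{equation}

For the second corrector put $\zeta=\overline{vR_\omega v}$,
$c=vR_\omega v-\zeta$ and $\beta={\rm Re}\,\zeta/2$. Since $\dot x=pv$,
Eq.~(\ref{D}) gives $p^2\beta=D/F^2+O(\hbar^2)$. We have
$v\chi_0\cos\omega s=\frac12{\rm Re}[(1+e^{2i\omega s})(c+\zeta)]$. The
function
\[
\chi_2=\frac12{\rm Re}\left[R_0c+e^{2i\omega s}
\left(R_{2\omega}c-\frac{\zeta}{2i\omega}\right)\right]
\]
has size $\ell^2$ by Eq.~(\ref{mix2}), and it satisfies
\begin{equation}\label{c2}
\mathcal D_0\chi_2=\beta-v\chi_0\cos\omega s+(\text{size }\delta\ell^2).
\end{equation}

\medskip
{\it Equations for the moments.} For $1\le m\le2J$ consider
\[
A_m=K^m+F\sum_{j=0}^{m-1}K^j\chi K^{m-1-j}+m(m-1)F^2\chi_2K^{m-2}.
\]
By Eq.~(\ref{size}) and $F/\sigma=t^{-1/2}$, we have
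$\langle A_m\rangle=\langle K^m\rangle+O(\eta\sigma^m)$.

In the derivative of $\langle A_m\rangle$ the term
$\mathcal D_1K^m=F\cos\omega s\sum_jK^jvK^{m-1-j}$ is cancelled by
Eq.~(\ref{c1}). When $\mathcal D_1$ acts on the factors $K$ in the middle
term of $A_m$, it produces $m(m-1)$ products of $v$, $\chi$ and $m-2$ factors
$K$. We move the factors $K$ to the right and replace $\chi$ by $\chi_0$. The
result is $m(m-1)F^2\cos\omega s\,v\chi_0K^{m-2}$, and Eq.~(\ref{c2}) turns
it into $m(m-1)\beta F^2K^{m-2}$.

All remaining contributions are listed below. The bounds follow from
Eqs.~(\ref{reg}) and (\ref{size}), and are given in units of
$CF^2\sigma^{m-2}$.
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
Contribution & Bound\\
\hline
$\mathcal D_2K^m=\frac{i\hbar}2N^2[(K+2i\hbar)^m-K^m]$ & $\sigma$\\
remainder in Eq.~(\ref{c1}) & $\sigma$\\
$\mathcal D_1$ acting on $\chi$ & $\ell^2\sigma$\\
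moving the factors $K$ & $\ell\hbar/\sigma$\\
replacing $\chi$ by $\chi_0$, and remainder in Eq.~(\ref{c2}) & $\ell^2\delta$\\
$\mathcal D_1$ acting on the last term of $A_m$ & $\ell^2F/\sigma$\\
$\mathcal D_2$ acting on the last two terms of $A_m$ & $\ell^2g\sigma$\\
\hline
\end{tabular}
\end{center}
Every entry is $O(\eta)$. Therefore
\[
\frac{d}{ds}\langle A_m\rangle
=m(m-1)\beta F^2\langle K^{m-2}\rangle+O(\eta F^2\sigma^{m-2}).
\]
We integrate, using $F^2t=\sigma^2$ and $K\varphi(0)=0$. Induction on $m$
gives
\begin{equation}\label{mom}
\langle K^m\rangle=c_m(2\beta F^2s)^{m/2}+O(\eta\sigma^m),
\qquad m\le2J,\quad s\le t_1 .
\end{equation}
Now choose $B$ so that $B^{2J}\ge c_{2J}\sup|2\beta|^J+2$. Then choose
$\eta_0$ so that for $m=2J$ the error in Eq.~(\ref{mom}) is at most
$\sigma^{2J}$. The inequality (\ref{boot}) is then strict at $s=t_1$, and by
continuity $t_1=t$.

\medskip
{\it Return to the true dynamics.} By Eq.~(\ref{boot}),
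$\|(K^2/2-\theta(K))\varphi\|\le C(\sigma/\delta)^J\le C\hbar^{\epsilon J}$.
The Duhamel formula gives $\|\psi-\varphi\|\le C\hbar^{\epsilon J-3}$ at the
time $t$. By Eqs.~(\ref{crude}) and (\ref{reg}), the means of $(H_0-E)^m$ in
these two states differ by at most
\[
C\hbar^{\epsilon J-3-2m}\le C\hbar^{m+1}\le C\eta\sigma^m .
\]
Finally, Eqs.~(\ref{comm}), (\ref{H}) and (\ref{reg}) give
$\|[(H_0-E)^m-p^mK^m]\varphi\|\le C\sigma^{m+1}$. Since $\sigma\le\eta$,
Eq.~(\ref{mom}) proves Eq.~(\ref{plane}).

\section{Energy diffusion and absorption on closed surfaces}

The number of classical paths grows exponentially with $t$. A direct
comparison of $M'$ with $\mathbb H$ would therefore require an exponentially
large cover. We avoid this by the polynomial method of Chen, Garza-Vargas,
Tropp and van Handel \cite{CGTV}, which has been applied to spectral problems
on surfaces, for example in \cite{KT26}.

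The operator
\[
W=\sum_{j=0}^m\binom mj U^\dagger H_0^jU(-H_0)^{m-j}w(H_0)
\]
is defined both on $M'$ and in $L^2(Z)$. On $M'$ we have
$\mu_m[w]=\rho^{-1}\Tr W$. In $L^2(Z)$ we put
\[
\tau(W)=\int_0^\infty\langle1,W1\rangle\tanh(\pi p/\hbar)\,p\,dp .
\]
Since $\langle1,W1\rangle=w(E)\langle\psi,(H_0-E)^m\psi\rangle$,
Eq.~(\ref{plane}) shows that $\tau(W)$ equals the right side of
Eq.~(\ref{main}). It is thus enough to find a cover on which
\begin{equation}\label{goal}
\rho^{-1}\Tr W-\tau(W)=O(\hbar^{m_0+1}).
\end{equation}

\medskip
{\it Approximation of finite range.} Let $\Lambda=\sqrt{2H_0}/\hbar$. The
wave operator $\cos u\Lambda$ propagates over distances of at most $|u|$, and
so does $H_u=\hbar^2u^{-2}(1-\cos u\Lambda)$. We have
\[
\|H_u\|\le2\hbar^2/u^2,\qquad 0\le H_0-H_u\le u^2H_0^2/6\hbar^2 .
\]
In each term of $W$ we go through the factors $U^\dagger$, $H_0$ and $U$ from
left to right and replace $H_0$ by $H_u$. At each step the factors on the
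left have norms of at most $\hbar^{-C}$, and the factors on the right are
still exact and obey Eq.~(\ref{crude}). We take $u$ to be a high power of
$\hbar$, chosen anew for each factor. By the Duhamel formula the error is
then smaller than any prescribed power of $\hbar$.

The new evolution operators have bounded generators, so we can cut their
Dyson series at an order $\hbar^{-C}$. Lastly, we write $w(H_0)$ as a cosine
integral in $\Lambda$ and cut it off smoothly at $|u|\sim1$. This changes
$w(E)$ by $O(\hbar^k(1+E)^{-k})$ for every $k$.

The result is an operator $\widetilde W$ whose kernel $k(r,r')$ on
$\mathbb H$ is smooth, $\Gamma$-invariant, and zero at distances above
$\hbar^{-C}$. The heat trace of $M'$ is at most $n$ times that of $M$, so
$\rho^{-1}\Tr(1+H_0)^{-2}\le C$. Hence we can arrange that the replacement of
$W$ by $\widetilde W$ changes both terms in Eq.~(\ref{goal}) by
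$O(\hbar^{m_0+1})$, uniformly over all covers.

By uniqueness for the wave equation,
$\widetilde We_{p,b}=e_{p,b}\,(\widetilde W1)$. The Helgason inversion
formula \cite{H84}, applied to $k(r,\cdot)$, gives
\[
k(r,r)=\frac1{2\pi\hbar^2}\int_0^\infty\tanh(\pi p/\hbar)\,p\,dp
\int(\widetilde W1)(r,b)\,|e_{p,b}(r)|^2\,db .
\]
Here $|e_{p,b}(r)|^2db$ is the uniform probability measure on the directions
at $r$. A cover is specified by an action of $\Gamma$ on its $n$ sheets, and
its kernel is the sum of $k$ over the images. Consequently
\begin{equation}\label{Xi}
\Xi\equiv\rho^{-1}\Tr\widetilde W-\tau(\widetilde W)
=\sum_{\gamma\ne1}a_\gamma\frac{\fix\gamma}{n},\qquad
a_\gamma=\frac{2\pi\hbar^2}{{\rm Area}\,M}\int_{\rm cell}k(r,\gamma r)\,dr .
\end{equation}
Here $\fix\gamma$ is the number of sheets fixed by $\gamma$. Only elements of
word length at most $\hbar^{-C}$ occur. The definition of $\Xi$ and the norm
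bounds above show that $|\Xi|\le\hbar^{-C}$ for every cover, connected or
not.

\medskip
{\it Choice of the cover.} Louder and Magee \cite{LM22} proved that for each
$R\ge2$ there is a homomorphism of $\Gamma$ onto a free group that is
injective on the elements of length at most $R$, and maps them to words of
length at most $R^C$. Thus the elements in Eq.~(\ref{Xi}) become nontrivial
words of length at most $L=\hbar^{-C}$. The rank $q$ of the free group is at
least $2$ and at most the number of generators of $\Gamma$.

Send the free generators to independent uniform permutations of the sheets,
and put $y=1/n$. A fixed point of each of two words traces a labelled graph
with $V$ vertices and with $e_j$ edges that carry the $j$th generator. Every
component of this graph contains a cycle, so $V\le e=\sum_je_j\le2L$. We
count its embeddings as in \cite{N94}. For $n\ge2L$ the graph contributes
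\[
y^{2+e-V}\prod_{i=0}^{V-1}(1-iy)\Big/\prod_{j=1}^q\prod_{i=0}^{e_j-1}(1-iy)
\]
to $\mathbb E(\fix\gamma\,\fix\gamma')/n^2$. Therefore
$\mathbb E|\Xi|^2=\mathcal P(y)/\mathcal Q(y)$, where
$\mathcal Q=\prod_{i=0}^{2L-1}(1-iy)^q$ and $\mathcal P$ is a polynomial of
degree $d\le CL$ with $\mathcal P(0)=0$.

Let $n_0$ be a large multiple of $L^2$, so that $n_0\ge4d^2$ and
$1/2\le\mathcal Q\le1$ on $[0,1/n_0]$. At the points $1/n$ with $n\ge n_0$ we
have $|\mathcal P|\le\hbar^{-C}$, and the gaps between these points are at
most $n_0^{-2}$. The Markov inequality on this interval reads
$\max|\mathcal P'|\le2d^2n_0\max|\mathcal P|$. It first gives
$\max|\mathcal P|\le2\hbar^{-C}$. Since $\mathcal P(0)=0$, it then gives
\begin{equation}\label{var}
\mathbb E|\Xi|^2\le\hbar^{-C}/n,\qquad n\ge n_0 .
\end{equation}

By Eq.~(\ref{crude}), both terms of Eq.~(\ref{goal}) are Lipschitz in $F$ and
$t$ with constants $\hbar^{-C}$. So it suffices to control $\Xi$ on a grid of
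$\hbar^{-C}$ points, for finitely many $m$ and $w$. Let $n$ exceed a high
enough power of $1/\hbar$. By Eq.~(\ref{var}) and the Chebyshev inequality,
$|\Xi|\le\hbar^{m_0+1}$ on the whole grid with probability tending to one.
Two random permutations act transitively with probability $1-O(1/n)$
\cite{D69}, and the cover is then connected. Any cover with these two
properties satisfies Eq.~(\ref{goal}), and hence Eq.~(\ref{main}).

\medskip
{\it Absorption.} If $t$ is a whole number of periods, then $H(s)=H(t-s)$.
Since $H(s)$ is real, $U$ is a symmetric matrix and $P_{jk}=P_{kj}$. Thus
\[
\mu_1[w]=-\frac1{2\rho}\sum_{j,k}P_{jk}\,[w(E_k)-w(E_j)]\,(E_k-E_j).
\]
Take a weight $w_1\ge0$ that equals $1$ on the support of $w$. In every
nonzero term $w_1(E_j)+w_1(E_k)-w_1(E_j)w_1(E_k)=1$. By symmetry we can
therefore insert the factor $w_1(E_j)[2-w_1(E_k)]$ into the sum. By the
Taylor formula the multiplier of $P_{jk}$ then becomes
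\[
w'(E_j)(E_k-E_j)^2+O\!\left(w_1(E_j)|E_k-E_j|^3\right).
\]
We include $w'$ and $w_1$ among the weights and take $m_0\ge4$. The Schwarz
inequality and Eq.~(\ref{main}) give
\[
\mu_1[w]=-\tfrac12\mu_2[w']+O(\sigma^3)=-t\int w'D\,dE+O(\eta\sigma^2).
\]
Integration by parts yields Eq.~(\ref{abs}). The theorem is proved.

\section{Role of correlations in a general system}

On logarithmic times the special geometry is not needed. The following
statement is a quantitative form of the correspondence argument of
\cite{C00}. Let $H_0={\bf p}^2/2+V$ with $V\ge0$, in either of two settings:
\begin{itemize}
\item the particle moves on a closed manifold, and $V$ and $x$ are smooth;
\item it moves in $\mathbb R^d$, $x$ is a coordinate, and $V$ is a polynomial
with $V\ge|{\bf r}|^2/C$ and $|\partial^\alpha V|\le C(1+V)$.
\end{itemize}
The second setting contains the Pullen--Edmonds oscillator, for which
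$1+2V=(1+x^2)(1+y^2)$.

Let the initial density matrix be proportional to $w(H_0)$, where $w\ge0$ is
smooth, compactly supported, and nonzero at some classically allowed energy.
Let the bar denote the corresponding classical average. Then there is a
constant $\lambda$ such that for small $\hbar$ and $F$, and for $Ft\le1$,
\begin{equation}\label{gen}
\frac{\langle\Delta E^2\rangle}{F^2}
=\overline{\left(\int_0^t\dot x(s)\cos\omega s\,ds\right)^2}
+O\!\left((\sqrt F+\hbar)e^{\lambda t}\right).
\end{equation}
If the velocity correlation function is integrable, the first term equals
$2\bar Dt/F^2+o(t)$. The FGR value then holds for
$1\ll t\le C^{-1}\ln[1/(F+\hbar)]$, whatever the ratio $F/\hbar$ is.

For the proof put $\|A\|_w^2=\Tr[w(H_0)A^\dagger A]/\Tr w(H_0)$ and
$\dot x=(i/\hbar)[H_0,x]$. Then
\[
\langle\Delta E^2\rangle=\|U_t^\dagger H_0U_t-H_0\|_w^2,\qquad
U_t^\dagger H_0U_t-H_0=F\int_0^tU_s^\dagger\dot xU_s\cos\omega s\,ds .
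\]
Since $\dot x^2\le C(1+H_0)$, the second identity gives $\|H_0U_s\|_w\le C$
for $Fs\le1$.

Let $f=f(H_0)$ be a smooth energy cutoff that equals $1$ on the support of
$w$. The semiclassical functional calculus \cite{DS99} shows that $[x,f]$ and
$[\dot x,f]$ are $O(\hbar)$. Hence
$\|(1-f^2)U_s\|_w\le\|[f^2,U_s]\|\le CFs$. For $a=f\dot xf$ we have
$\dot x-a=\dot x(1-f^2)+[\dot x,f]f$, and the Schwarz inequality gives
$\|(\dot x-a)U_s\|_w\le C(\sqrt{Fs}+\hbar)$.

Next, let $a(s)=e^{iH_0s/\hbar}ae^{-iH_0s/\hbar}$. Then
\begin{equation}\label{duh}
U_s^\dagger aU_s-a(s)=-\frac{iF}\hbar\int_0^s
U_{s'}^\dagger\,[x,a(s-s')]\,U_{s'}\cos\omega s'\,ds' .
\end{equation}
By the Egorov theorem with exponential error bounds \cite{BR02}, $a(s)$
differs in norm from the quantization of its classically evolved symbol by
$O(\hbar e^{Cs})$. It follows that $\|[x,a(s)]\|\le C\hbar e^{Cs}$. Here the
unbounded $x$ can be replaced by its energy cutoff at a cost $O(\hbar)$,
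because $a(s)$ is localized in energy. So the right side of Eq.~(\ref{duh})
is $O(Fe^{Cs})$. Evaluation of the remaining trace by the Weyl formula proves
Eq.~(\ref{gen}).

Equation (\ref{duh}) identifies the correlations that matter. The matrix
elements must make $x$ and $\dot x(s)$ commute up to $O(\hbar)$, which
cancels the factor $1/\hbar$. No chains of resonant states are required.

The same observation accounts for the correlation index of \cite{ER}. What
follows is an estimate rather than a proof, since it assumes that the
oscillator is mixing. The index $\nu$ compares the mean sums over closed
four-step paths with randomized and with natural signs. The natural sum is
$(x^4)_{jj}$. Averaging over the signs leaves
$(x^2)_{jj}^2+\sum_kx_{jk}^2(x^2)_{kk}-\sum_kx_{jk}^4$. We neglect the last
sum and replace the diagonal elements by microcanonical means. This gives
\[
\nu=2\,\bigl(\overline{x^2}\bigr)^2\big/\,\overline{x^4}.
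\]
At $E=11$ the density of $x$ is proportional to $\sqrt{(22-x^2)/(1+x^2)}$.
Its moments reduce to complete elliptic integrals with the parameter $22/23$,
and equal $\overline{x^2}\simeq3.36$ and $\overline{x^4}\simeq31.2$. Hence
$\nu\simeq0.72$, which is the value found numerically in \cite{ER}. The
static classical distribution of $x$ is thus enough to reproduce it.

\section{Conclusion}

We have derived energy diffusion from the unitary evolution of a closed,
classically chaotic system in a strong harmonic field. The moments of the
energy change are Gaussian, the diffusion coefficient is the one given by the
FGR, and the absorption rate is classical. For $F\sim\hbar$ these laws hold
for almost the whole time that the energy needs to change by a classical
amount. No noise is added, and the result holds for an individual
Hamiltonian: randomness serves only to select the surface.

This establishes, on much longer times, the behaviour that Elyutin and
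Rubtsov observed. Their ballistic mechanism, however, is not universal,
because by Eq.~(\ref{ball}) the FGR can hold with a negligible ballistic
component. This does not contradict the transient bumps seen in their
calculation.

The long-time theorem has limitations. It uses constant curvature, it
requires $F\ll\sqrt\hbar$, and the area of the surface grows as a power of
$1/\hbar$ that we have not optimized. For a system of fixed size we have
proved the linear response law only on logarithmic times. Its extension to
longer times in such systems remains open.

\end{document}
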